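\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\an}{\mathrm a}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Threshold resonances of Pauli and Dirac operators]{Threshold resonances of magnetic Pauli and Dirac operators for potentials of any sign and any strength}
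\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_0$ and $D_0$ be the three-dimensional Pauli and Dirac operators with a magnetic field of fixed direction, and let $V$ be a Hermitian potential which decays exponentially along the field. With no assumption on the sign or the size of $V$, we prove that all resonances of $H_0+V$ near $0$, and of $D_0+V$ near $\pm m$, are simple poles lying exactly on the imaginary axis of the uniformizing variable. We count them by means of a compact self-adjoint operator. This gives an upper bound with no logarithmic loss, Weyl laws for sign-changing potentials, and asymptotics with bounded remainder for compactly supported potentials of fixed sign. If $V$ acts non-trivially on the spin-up component, the resonances of $H_0+eV$ accumulate at $0$ for every real $e\ne0$ with at most one exception. We construct a scalar potential for which the exception occurs.
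\\\\
R\'ESUM\'E. Sans hypoth\`ese de signe ni de g\'en\'ericit\'e sur le potentiel, les r\'esonances proches des seuils sont des p\^oles simples situ\'es sur l'axe imaginaire, et un op\'erateur compact auto-adjoint permet de les compter. Pour l'op\'erateur de Pauli, si le potentiel agit sur la composante de spin haut, elles s'accumulent en $0$ pour toute constante de couplage non nulle sauf au plus une, et cette exception peut se produire.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the resonances of the Pauli operator $H=H_0+V$ near $0$ and of the Dirac operator $D=D_0+V$ near $\pm m$. These thresholds are infinitely degenerate. When $V$ has a fixed sign, the spectral shift function is singular there, as shown by G.~D.~Raikov \cite{Ra} and R.~Tiedra de Aldecoa \cite{Ti}. For the Schr\"odinger operator with constant field, J.-F.~Bony, V.~Bruneau and G.~D.~Raikov \cite{BBR1,BBR2} related such singularities to an accumulation of resonances.

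D.~Sambou \cite{Sa1} carried their analysis over to $H$ and $D$. In terms of a uniformizing variable $k$, he bounded the number of resonances in $r<|k|<2r$ by $|\ln r|$ times the counting function of a Toeplitz operator. For potentials $eV$ with $V>0$ and $e$ outside a discrete set, he proved that $\operatorname{Re}k=o(|k|)$ and found the leading term of the counting function. In \cite{Sa2} he treated anti-diagonal potentials for the Pauli operator, again outside a discrete set of couplings, and showed that their resonances near $0$ are eigenvalues. These are the closest earlier results known to us.

We remove the logarithm, the sign condition and the excluded couplings, and we replace $\operatorname{Re}k=o(|k|)$ by $\operatorname{Re}k=0$ (Theorems \ref{t1}--\ref{t3} and \ref{t5}). One may then ask whether every non-zero scalar potential produces infinitely many resonances of $H$ near $0$. Theorem \ref{t4} shows that this is false, but that it fails for at most one non-zero multiple of any given potential.

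Our starting point is the splitting of the free resolvent used in \cite{BBR1,Sa1}. It leads to the characteristic values of a family $\lambda-F(\lambda)$ with $F$ compact. The abstract results of \cite{BBR2} assume that $F(0)$ is self-adjoint, together with an invertibility condition which is necessary in that generality. This condition is the source of the excluded couplings. At the thresholds considered here, $F(\lambda)$ can be made self-adjoint for all real $\lambda$, whatever the sign of $V$, and the condition is then not needed.

The field is $(0,0,b)$ with $b$ admissible in the sense of \cite{Ra}. That is, writing $x=(x_{12},x_3)$, we have $b=\Delta\varphi$ and $\varphi=\frac{b_0}4|x_{12}|^2+\tilde\varphi(x_{12})$, where $b_0>0$ and $\tilde\varphi\in C^2(\R^2,\R)$ has bounded derivatives of orders $0$, $1$, $2$. Let $\mathbf A=(-\partial_2\varphi,\partial_1\varphi,0)$, let $\sigma$ be the triple of Pauli matrices, and let $m>0$. The free operators are
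$$
H_0=\big(\sigma\cdot(-i\nabla-\mathbf A)\big)^2,\qquad
D_0=\begin{pmatrix} m&\sigma\cdot(-i\nabla-\mathbf A)\\ \sigma\cdot(-i\nabla-\mathbf A)&-m\end{pmatrix}.
$$
They act in $L^2=L^2(\R^3,\C^n)$ with $n=2$ and $n=4$ respectively. With $\mathrm z=x_1+ix_2$ and $\an=-2i\e^{-\varphi}\partial_{\bar{\mathrm z}}\e^{\varphi}$,
$$
H_0=\diag(\an^*\an,\an\an^*)-\partial_3^2,\qquad D_0^2=\diag(H_0,H_0)+m^2 .
$$
The space $\cF=\ker\an$ consists of the functions $g\e^{-\varphi}\in L^2(\R^2)$ with $g$ entire. It is infinite-dimensional, and its non-zero elements vanish only on null sets. Let $p$ be the orthogonal projection onto $\cF$, and let $p_0$ be the same projection for $\tilde\varphi=0$. Put $\kappa=\exp(2\sup\tilde\varphi-2\inf\tilde\varphi)$ and $\zeta=2b_0/\kappa$. By \cite[Section 2.2]{Ra},
\begin{equation}\label{gap}
\an^*\an\ge\zeta(1-p),\qquad \an\an^*\ge\zeta .
\end{equation}
We set $\mathrm P=\diag(p\otimes1,0)$ and $\mathrm Q=I-\mathrm P$.

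We write $L^2_{\pm\delta}=\e^{\mp\delta\la x_3\ra}L^2$, and $\Op(q)$ for the integral operator in the variable $x_3$ with kernel $q(x_3,x_3')$. The canonical basis of $\C^n$ is $(\mathbf e_j)$. For a compact self-adjoint operator $T$ and $s>0$, $n_\pm(s,T)$ is the number of eigenvalues of $\pm T$ larger than $s$.

Section 2 contains the statements. Section 3 deals with Toeplitz operators and with characteristic values. The Pauli operator is treated in Section 4 and the Dirac operator in Section 5. Section 6 is an appendix containing the estimates needed for the example of Theorem \ref{t4}.

\section{Statement of the main results}

Throughout, $V$ is a measurable function with values in the Hermitian $n\times n$ matrices. As in \cite{Sa1}, we assume that
\begin{equation}\label{hyp}
\|V(x)\|\le C\la x_{12}\ra^{-m_{12}}\e^{-2\delta\la x_3\ra}\qquad\text{for some } m_{12}>0,\ \delta>0 .
\end{equation}
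Constants may depend on $V$. We begin with $n=2$. The resonances of $H$ near $0$ are the poles of the continuation of $(H-k^2)^{-1}:L^2_\delta\to L^2_{-\delta}$ to a punctured disc around $k=0$. They are counted with the multiplicity recalled in Subsection 4.1.

\begin{theo}[Localization]\label{t1}
There is $r_0>0$ such that every resonance of $H$ with $0<|k|\le r_0$ satisfies $\operatorname{Re}k=0$ and is a pole of order one.
\end{theo}

In particular $H$ has no eigenvalue in $(0,r_0^2]$. Let $N_\pm(r)$ be the number of resonances with $r<\pm ik\le r_0$. Thus $N_-$ counts negative eigenvalues, $N_+$ counts antibound states, and $N_+(r)+N_-(r)$ is the number of all resonances in $r<|k|\le r_0$. Put
$$
W(x_{12})=\int_\R V_{11}(x)\,dx_3,\qquad U(x_{12})=\int_\R|V|_{11}(x)\,dx_3 ,
$$
where $|V|=(V^2)^{1/2}$. Then $|W|\le U$. The function called $W$ in \cite{Sa1} is our $U$.

We now define an effective operator. For $u\in\cF$ let $\iota u=u(x_{12})\mathbf e_1\in L^2_{-\delta}$, so that $\iota^*f=p\int_\R f_1\,dx_3$. In the variable $\lambda=ik$, the free resolvent is
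\begin{equation}\label{split}
\begin{gathered}
(H_0-k^2)^{-1}=-\frac{\iota\iota^*}{2\lambda}+R(\lambda),\\
R(\lambda)=\mathrm P\Op\Big(\frac{1-\e^{\lambda|x_3-x_3'|}}{2\lambda}\Big)+(H_0+\lambda^2)^{-1}\mathrm Q .
\end{gathered}
\end{equation}
Let $G=|V|^{1/2}$ and $J=\sgn V$, with the convention $\sgn0=1$. Put
$$
K=2^{-1/2}\iota^*G,\qquad A(\lambda)=GR(\lambda)G,
$$
and let $\Pi$ be the orthogonal projection onto the finite-dimensional space $\ker(J+A(0))$. For small $\lambda$ we set
\begin{equation}\label{eff}
B(\lambda)=J+A(\lambda)+\Pi,\qquad S(\lambda)=KB(\lambda)^{-1}K^*,\qquad S_V=S(0).
\end{equation}
The operator $S_V$ is compact and self-adjoint in $\cF$.

\begin{theo}[Counting and upper bound]\label{t2}
Let $0<\varepsilon<1$. The following estimates hold as $r\searrow0$, with terms $O(1)$ depending on $\varepsilon$.

\textup{(i)} We have
$$n_\pm\big((1+\varepsilon)r,S_V\big)+O(1)\le N_\pm(r)\le n_\pm\big((1-\varepsilon)r,S_V\big)+O(1).$$
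In particular, the resonances accumulate at $0$ if and only if $S_V$ has infinite rank.

\textup{(ii)} There is $C_0>0$ such that, both for $\Theta=\varepsilon U$ and for $\Theta=C_0\la x_{12}\ra^{-2m_{12}}$,
$$n_+\big(2r,p(\pm W-\Theta)p\big)+O(1)\le N_\pm(r)\le n_+\big(2r,p(\pm W+\Theta)p\big)+O(1).$$

\textup{(iii)} $N_\pm(r)\le n_+\big((2-\varepsilon)r,pUp\big)+O(1)$.
\end{theo}

So the whole region $r<|k|\le r_0$ contains at most $2n_+(r,pUp)+O(1)$ resonances. The bound of \cite[Theorem 2.1]{Sa1} is $O(n_+(r,pUp)|\ln r|)+O(1)$ for the annulus $r<|k|<2r$ alone.

For the next theorem, we say that a bounded real function $w$ on $\R^2$ is \emph{of type $(\alpha,w_0)$}, where $\alpha>0$ and $w_0\in C(\mathbb S^1,\R)$, if
$$w(x_{12})=w_0(x_{12}/|x_{12}|)\,|x_{12}|^{-\alpha}+o(|x_{12}|^{-\alpha}),\qquad|x_{12}|\to\infty .$$
In that case we put $C_\pm=\frac{b_0}{4\pi}\int_{\mathbb S^1}\max(\pm w_0,0)^{2/\alpha}$.

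\begin{theo}[Asymptotics]\label{t3}
\textup{(i)} If $W$ is of type $(\alpha,w_0)$ with $\alpha<2m_{12}$, then
\begin{equation}\label{weyl}
N_\pm(r)=C_\pm(2r)^{-2/\alpha}+o(r^{-2/\alpha}).
\end{equation}

\textup{(ii)} Let $V$ be diagonal, and let $V_{11}$ be $C^1$ in $x_{12}$ with $|\nabla_{12}V_{11}|\le C\la x_{12}\ra^{-m_{12}-1}\e^{-2\delta\la x_3\ra}$. Then \eqref{weyl} holds for $\alpha=2m_{12}$, provided that
$$W_2=W+\frac12\iint V_{11}(\cdot,x_3)\,|x_3-x_3'|\,V_{11}(\cdot,x_3')\,dx_3\,dx_3'$$
is of type $(\alpha,w_0)$.

\textup{(iii)} Suppose that $U\not\equiv0$ and that $\varsigma W\ge cU$ for some sign $\varsigma$ and some $c>0$. Then $N_{-\varsigma}$ is bounded, and
\begin{equation}\label{equiv}
N_\varsigma(r)=n_+(2r,p|W|p)\,(1+o(1))
\end{equation}
as $r\searrow0$ outside a set $Z$ with $\int_{Z\cap(r,1)}ds/s=o(|\ln r|)$. One can take $Z=\emptyset$ if $W$ is of type $(\alpha,w_0)$ with $w_0\not\equiv0$, or if $\ln|W|\sim-\mu|x_{12}|^{2\beta}$ at infinity with $\mu,\beta>0$.

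\textup{(iv)} If the hypotheses of \textup{(iii)} hold and $W$ has compact support, then
$$N_\varsigma(r)=n_+(r,p_0|W|p_0)+O(1),\qquad N_\varsigma(r)-N_\varsigma(2r)=O(1).$$
\end{theo}

\begin{rem}\label{r1}
Parts (iii) and (iv) apply to $eV$ for every $e\neq0$ when $V\ge0$ and $V_{11}\not\equiv0$. Hence the excluded set of couplings in \cite[Theorem 2.2]{Sa1} can be taken empty, the Toeplitz symbol being computed from $eV$.

The range $\alpha<2m_{12}$ in (i) is optimal. Indeed, for $V=\la x_{12}\ra^{-m_{12}}\chi'(x_3)$ with $0\ne\chi\in C_0^\infty(\R,\R)$ we have $W=0$, whereas (ii) gives $N_-(r)\sim\frac{b_0}2\big(\|\chi\|_{L^2}^2/(2r)\big)^{1/m_{12}}$. The set $Z$ in (iii) cannot be omitted in general, even for $V\ge0$; see Remark \ref{plateau}.
\end{rem}

For the eigenvalue count $N_-$ alone, formulas like \eqref{weyl} and \eqref{equiv} have long been known under sign or regularity assumptions; see \cite{IT,Ra,RW} and the references there. Theorems \ref{t1} and \ref{t3} describe all the resonances near the threshold.

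\begin{theo}[Accumulation]\label{t4}
\textup{(i)} Suppose that $V\mathbf e_1\neq0$ on a set of positive measure. Then the resonances of $H_0+eV$ accumulate at $0$ for all $e\in\R\setminus\{0\}$ with at most one exception.

\textup{(ii)} Let $b=b_0$ be constant. There is a non-zero continuous real scalar potential $V$, compactly supported in $x_3$ and $O(\e^{-b_0|x_{12}|^2/2})$, such that $H_0+V$ has no resonance in some punctured neighbourhood of $0$. For this potential, $pWp$ has infinitely many positive eigenvalues.
\end{theo}

The hypothesis in (i) is necessary, since $V\mathbf e_1\equiv0$ implies $K=0$. Part (ii) is in the spirit of the sign-changing planar potentials of F.~Klopp and G.~D.~Raikov \cite{KR}, for which a Landau level remains an eigenvalue of infinite multiplicity.

We turn to $n=4$. The resonances of $D$ near $\pm m$ are defined in the same way, with the spectral parameter $z=\pm m\frac{1+k^2}{1-k^2}$. Now $N_-$ counts eigenvalues in the gap $(-m,m)$. Near $m$ we keep the definitions of $W$ and $U$. Near $-m$ we put $W=-\int V_{33}\,dx_3$ and $U=\int|V|_{33}\,dx_3$. The operator $S_V$ is defined in Subsection 5.1.

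\begin{theo}[Dirac operator]\label{t5}
\textup{(i)} Theorems \ref{t1}, \ref{t2} and \ref{t3}\,\textup{(i), (iii), (iv)} hold for $D$ near each of the thresholds $\pm m$.

\textup{(ii)} Let $V$ be block-diagonal with $2\times2$ blocks, for instance scalar. Suppose that $V\mathbf e_1$ (respectively $V\mathbf e_3$) is non-zero on a set of positive measure. Then the resonances of $D_0+eV$ accumulate at $m$ (respectively $-m$) for all real $e$ outside a countable set.
\end{theo}

We do not know whether the countable set in (ii) contains at most one non-zero point, as it does for the Pauli operator.

\section{Definitions and auxiliary results}

We use the min-max principle freely. In particular, $n_+(s_1+s_2,T_1+T_2)\le n_+(s_1,T_1)+n_+(s_2,T_2)$. Also, $n_+(s,T_1)\le n_+(s,T_2)+d$ if $T_1\le T_2$ as forms on a subspace of codimension $d$. We also need the following fact.

\smallskip
(C) \emph{Let $C(\lambda)$ be a norm continuous family of compact operators on a separable Hilbert space, with $\lambda$ in a compact set, and let $\varepsilon>0$. Then there is a subspace of finite codimension on which $\|C(\lambda)f\|\le\varepsilon\|f\|$ for all $\lambda$.}
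\smallskip

Indeed, if orthogonal projections $P_N$ of finite rank tend strongly to $I$, then $C(\lambda)(I-P_N)\to0$ in norm, uniformly in $\lambda$.

\subsection{Toeplitz operators}

Multiplication by $\e^{\tilde\varphi}$ maps $\cF$ bijectively onto $\operatorname{Ran}p_0$. For $w\ge0$ this gives Raikov's comparison (see \cite[Section 3.2]{Ra})
\begin{equation}\label{comp}
n_+(\kappa s,p_0wp_0)\le n_+(s,pwp)\le n_+(s/\kappa,p_0wp_0).
\end{equation}
Let $u_\ell$, $\ell\ge0$, be the normalized multiple of $\mathrm z^\ell\e^{-b_0|\mathrm z|^2/4}$. These functions form an orthonormal basis of $\operatorname{Ran}p_0$. They diagonalize $p_0wp_0$ when $w$ is radial.

We quote one result \cite[Lemma 3.4]{Ra}. If $w\ge0$ is bounded and $\ln w\sim-\mu|x_{12}|^{2\beta}$ at infinity, then, as $s\searrow0$,
\begin{equation}\label{expo}
n_+(s,pwp)\sim\begin{cases}\frac{b_0}2\mu^{-1/\beta}|\ln s|^{1/\beta}&\text{if }0<\beta<1,\\ |\ln s|/\ln(1+2\mu/b_0)&\text{if }\beta=1,\\ \frac\beta{\beta-1}|\ln s|/\ln|\ln s|&\text{if }\beta>1.\end{cases}
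\end{equation}
Part (iii) of the next lemma is a version of \cite[Lemma 3.3]{Ra} which needs no sign condition, no differentiability and no integrated density of states.

\begin{lem}\label{toep}
Let $\mathbb B_\rho=\{|x_{12}|<\rho\}$.

\textup{(i)} For $\rho\ge1$ and $0<s<1$, we have $n_+(s,p\one_{\mathbb B_\rho}p)\le C(\rho^2+|\ln s|)$.

\textup{(ii)} If $\Omega\subset\R^2$ is bounded and measurable and $0<s<1$ is fixed, then $n_+(s,p\one_{\rho\Omega}p)=\frac{b_0}{2\pi}|\Omega|\rho^2+o(\rho^2)$ as $\rho\to\infty$.

\textup{(iii)} If $w$ is of type $(\alpha,w_0)$, then $n_\pm(s,pwp)=C_\pm s^{-2/\alpha}+o(s^{-2/\alpha})$ as $s\searrow0$.

\textup{(iv)} If $w\ge0$ is bounded with compact support and $c>1$, then $n_+(s/c,pwp)-n_+(s,pwp)$ is bounded for $s>0$.
\end{lem}

\begin{proof}
(i) By \eqref{comp} we may take $p=p_0$. With $y=b_0\rho^2/2$, the eigenvalues are
$$\frac1{\ell!}\int_0^yt^\ell\e^{-t}dt\le\Big(\frac{\e y}{\ell+1}\Big)^{\ell+1}.$$
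This is at most $\e^{-\ell-1}$ when $\ell+1\ge\e^2y$.

(ii) We use the classical comparison of two traces. Let $T=p_0\one_{\rho\Omega}p_0$. The kernel of $p_0$ has modulus $\frac{b_0}{2\pi}\e^{-b_0|x_{12}-x_{12}'|^2/4}$. Hence $\Tr T=\frac{b_0}{2\pi}|\Omega|\rho^2$, and $\Tr T^2=\Tr T+o(\rho^2)$ by the continuity of translations in $L^2$. Since $0\le T\le1$,
$$|n_+(s,T)-\Tr T|\le\frac{\Tr(T-T^2)}{\min(s,1-s)}=o(\rho^2).$$
This proves the claim for $p_0$ and every $s$. For general $p$, the number $n_+(s,p\one_{\rho\Omega}p)$ is the largest dimension of a subspace of $\cF$ on which
$$\int_{\rho\Omega}|u|^2>\frac s{1-s}\int_{\R^2\setminus\rho\Omega}|u|^2 .$$
Replacing $u$ by $\e^{\tilde\varphi}u$ changes the ratio of the two integrals by a factor in $[\kappa^{-1},\kappa]$. So this number lies between $n_+(s',T)$ and $n_+(s'',T)$ for some fixed $s',s''\in(0,1)$.

(iii) It is enough to consider $n_+$. Put $\rho=s^{-1/\alpha}$ and $w_\infty(y)=w_0(y/|y|)|y|^{-\alpha}$. Fix $0<\eta<1/4$ and let $\Omega_\pm=\{w_\infty>1\mp2\eta\}$. For small $s$ and $|y|\ge\eta$ we have $|w(\rho y)/s-w_\infty(y)|\le\eta$, and $|w(\rho y)|/s\le L$ for some $L=L(\eta)\ge1$. Therefore
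$$
(1+\eta+L)\one_{\rho\Omega_-}-L-\frac Cs\one_{\mathbb B_{\eta\rho}}\le\frac ws\le1-\eta+L\one_{\rho\Omega_+}+\frac Cs\one_{\mathbb B_{\eta\rho}}.
$$
By (i), (ii) and min-max, every limit point of $\rho^{-2}n_+(s,pwp)$ lies between $\frac{b_0}{2\pi}|\Omega_-|-C'\eta^2$ and $\frac{b_0}{2\pi}|\Omega_+|+C'\eta^2$, with $C'$ independent of $\eta$. Both bounds tend to $\frac{b_0}{2\pi}|\{w_\infty>1\}|=C_+$ as $\eta\to0$.

(iv) Let $\operatorname{supp}w\subset\mathbb B_\rho$. The functions $u=\mathrm z^Nv$ with $u,v\in\cF$ form a subspace of codimension $N$ in $\cF$. Expanding $\e^{\tilde\varphi}v$ in the basis $(u_\ell)$ gives $\|u\|^2\ge\kappa^{-1}N!\,(2/b_0)^N\|v\|^2$. Also $\la wu,u\ra\le\rho^{2N}\la wv,v\ra$. For $N$ large, the Rayleigh quotient of $v$ is therefore at least $c$ times that of $u$. Hence $n_+(s/c,pwp)\le n_+(s,pwp)+N$.
\end{proof}

\subsection{Characteristic values}

Let $T(\lambda)$ be a holomorphic family of Fredholm operators on a domain, invertible at some point. Its \emph{characteristic values} are the points where it is not invertible. They form a discrete set. The multiplicity of such a point is the positive integer $\frac1{2\pi i}\Tr\oint T'T^{-1}d\lambda$, the integral being taken over a small circle around it. Multiplicities are unchanged when $T$ is multiplied by invertible holomorphic families. By the operator Rouch\'e theorem, the total multiplicity inside a circle on which $T$ is invertible is stable under uniformly small holomorphic perturbations. For these facts see \cite{GS} or \cite[Section 2]{BBR2}.

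The proof of the next proposition compares zeros with signed eigenvalue crossings, as in the theory of the sign characteristic \cite{GLR}. Closely related statements are obtained by Krein space methods in \cite{LMM}. We give a direct proof of the form that we need.

\begin{prop}\label{real}
Let $F$ be holomorphic near $\{|\lambda|\le\rho\}$, with values in the compact operators on an infinite-dimensional separable Hilbert space. Assume that $F(\bar\lambda)=F(\lambda)^*$, and that $T(\lambda)=\lambda-F(\lambda)$ is invertible for $|\lambda|=\rho$. For real $\lambda\neq0$ put $n_F(\lambda)=n_+(1,F(\lambda)/\lambda)$.

Then there is $r_0>0$ such that all characteristic values of $T$ in $0<|\lambda|\le r_0$ are real and are simple poles of $T^{-1}$. For $0<r<r_0$, the total multiplicity of those with $r<\pm\lambda\le r_0$ equals $n_F(\pm r)-n_F(\pm r_0)$.
\end{prop}

\begin{proof}
\emph{The defect of a characteristic value.} Let $\lambda_0\ne0$ be a real characteristic value. By Rellich's theorem \cite[Chapters II.6 and VII.3]{Ka}, near $\lambda_0$ the family $T$ is holomorphically conjugate to the direct sum of an invertible family and $\diag(\mu_1,\dots,\mu_d)$. Here the $\mu_j$ are the real analytic eigenvalue branches which vanish at $\lambda_0$. The multiplicity of $\lambda_0$ is the sum of their orders of vanishing.

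Define the \emph{flow} at $\lambda_0$ as the number of branches passing from negative to positive values, minus the number passing the other way. At a non-real characteristic value, define the flow to be $0$. The \emph{defect} is the multiplicity minus the flow. It is a non-negative integer. It vanishes exactly when $\lambda_0$ is real and $\mu_j'(\lambda_0)>0$ for all $j$. For a family of matrices, the same definitions apply at $\lambda_0=0$ as well.

If $0\notin[a,a']$ and $T(a)$, $T(a')$ are invertible, the total flow in $[a,a']$ is
\begin{equation}\label{flow}
\sgn(a)\,\big(n_F(a)-n_F(a')\big).
\end{equation}
This is because $n_F(\lambda)$ is the number of negative eigenvalues of $\sgn(\lambda)T(\lambda)$.

\emph{The total defect of a truncation.} Let $P_N$ be orthogonal projections of rank $N$ increasing to $I$, and let $F_N=P_NFP_N$. Then $F_N\to F$ uniformly on $|\lambda|\le\rho$. Let $t_N$ be the restriction of $\lambda-F_N(\lambda)$ to $\operatorname{Ran}P_N$. Away from $0$, the families $t_N$ and $\lambda-F_N$ have the same characteristic values, multiplicities and flows.

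For large $N$ and $N'$, all convex combinations of $I-F_N/\lambda$ and $I-F_{N'}/\lambda$ are invertible on $|\lambda|=\rho$. So the winding number $\gamma$ of $\det(I-F_N/\lambda)$ on this circle is independent of $N$ for large $N$. Since $\det t_N=\lambda^N\det(I-F_N/\lambda)$, the total multiplicity of $t_N$ in $|\lambda|<\rho$ is $N+\gamma$.

The total flow of $t_N$ in $(-\rho,\rho)$ is the number of negative eigenvalues of $t_N(-\rho)$ minus that of $t_N(\rho)$. This equals $N-n_{F_N}(-\rho)-n_{F_N}(\rho)$. For large $N$ we have $n_{F_N}(\pm\rho)=n_F(\pm\rho)$. The sum of all defects of $t_N$ in the disc is therefore
$$d_0=\gamma+n_F(-\rho)+n_F(\rho),$$
which does not depend on $N$.

\emph{Passage to the limit.} Take finitely many distinct characteristic values $\lambda_j$ of $T$ in $0<|\lambda|<\rho$. Choose disjoint closed discs centred at the $\lambda_j$, contained in this punctured disc, and containing no other characteristic value. If $\lambda_j\notin\R$, choose its disc disjoint from $\R$. For large $N$, the families $t_N$ and $T$ have the same total multiplicity in each disc, by Rouch\'e's theorem. They also have the same total flow there, by \eqref{flow}. Since all defects of $t_N$ are non-negative, the sum of the defects of the $\lambda_j$ is at most $d_0$.

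Hence at most $d_0$ characteristic values of $T$ have a non-zero defect. Choose $r_0$ smaller than their moduli. At every characteristic value with $0<|\lambda|\le r_0$, the branches $\mu_j$ have simple zeros and positive slopes. So $T^{-1}$ has a simple pole there, the multiplicity equals the flow, and $r\mapsto n_F(\pm r)$ is right-continuous. The counting formula now follows from \eqref{flow}.
\end{proof}

\begin{prop}\label{red}
Let $J=J^*=J^{-1}$ act in a separable Hilbert space $\mathcal H$, and let $K:\mathcal H\to\cF$ be compact. Let $A(\lambda)=A(\bar\lambda)^*$ be compact and holomorphic in a disc centred at $0$. Assume that
$$M(\lambda)=J+A(\lambda)-\lambda^{-1}K^*K$$
is invertible at some point, and define $S(\lambda)$ by \eqref{eff}.

Then there is $r_0>0$ such that all characteristic values of $M$ in $0<|\lambda|\le r_0$ are real and are simple poles of $M^{-1}$. The total multiplicity $N_\pm(r)$ of those with $r<\pm\lambda\le r_0$ satisfies
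\begin{equation}\label{count}
N_\pm(r)=n_\pm\big(r,S(\pm r)\big)+O(1).
\end{equation}
\end{prop}

\begin{proof}
The operator $J+A(0)$ is self-adjoint and Fredholm, so $B(0)$ is invertible. Choose $\rho$ such that $B(\lambda)$ is invertible for $|\lambda|\le\rho$ and $M(\lambda)$ is invertible for $|\lambda|=\rho$. Define $\widetilde K=(K,\Pi):\mathcal H\to\cF\oplus\operatorname{Ran}\Pi$ and $\Lambda=\diag(\lambda,1)$. The two Schur complements of
$$\begin{pmatrix}B&\widetilde K^*\\ \widetilde K&\Lambda\end{pmatrix}$$
are $M=B-\widetilde K^*\Lambda^{-1}\widetilde K$ and $T=\Lambda-\widetilde KB^{-1}\widetilde K^*$. So, on $0<|\lambda|\le\rho$, the families $M\oplus\Lambda$ and $B\oplus T$ differ by invertible holomorphic factors. Hence $M$ and $T$ have the same characteristic values and multiplicities, and their inverses have poles of the same order.

We have $T=\lambda-F$ with $F=\widetilde KB^{-1}\widetilde K^*+\diag(0,\lambda-1)$. This $F$ is compact because $\Pi$ has finite rank, so Proposition \ref{real} applies. The compression of $F(\lambda)$ to $\cF$ is $S(\lambda)$. Therefore $n_F(\pm r)$ and $n_\pm(r,S(\pm r))$ differ by at most $\operatorname{rank}\Pi$.
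\end{proof}

\section{Resonances of the Pauli operator near $0$}

\subsection{Resonances}

The kernel of $(-\partial_3^2-k^2)^{-1}$ is $-\e^{\lambda|x_3-x_3'|}/(2\lambda)$, which gives \eqref{split}. By \eqref{gap}, the family $R(\lambda):L^2_\delta\to L^2_{-\delta}$ is holomorphic for $|\lambda|<\min(\delta,\sqrt\zeta)$. It satisfies
\begin{equation}\label{sym}
R(\bar\lambda)=R(\lambda)^*,\qquad GR(\lambda):L^2_\delta\to L^2\ \text{ is compact}.
\end{equation}
The first property is clear from \eqref{split}. For the second, note that $\la x_{12}\ra^{-m_{12}/2}p$ is compact and that the weighted kernel in $x_3$ is Hilbert--Schmidt. This settles the term containing $\mathrm P$, and shows also that $K$ is compact. The other term maps $L^2$ into $L^2\cap H^1_{\rm loc}$, and $G$ is bounded and vanishes at infinity.

By \eqref{split},
$$I+JG(H_0-k^2)^{-1}G=JM(\lambda),$$
with $M$ as in Proposition \ref{red}. This operator is invertible when $\operatorname{Im}k>0$ and $k^2\notin\R$, because $H$ is self-adjoint. By \cite[Propositions 4.1 and 4.2]{Sa1}, the resolvent of $H$ continues meromorphically to the punctured disc, and its poles are exactly the characteristic values of this family. The multiplicity of a resonance is by definition that of the characteristic value \cite[Definition 4.1]{Sa1}.

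\subsection{Proof of Theorem \ref{t1}}

Proposition \ref{red} shows that $\lambda=ik$ is real at each resonance with $0<|k|\le r_0$. With $R_0=(H_0-k^2)^{-1}$ we have
$$(H-k^2)^{-1}=R_0-R_0GM(\lambda)^{-1}GR_0 ,$$
so the pole is simple. \qed

\subsection{Proof of Theorem \ref{t2}}

All parts follow from \eqref{count}. Below, $\lambda$ is real and $|\lambda|\le r_0$.

(i) Apply (C) to $(S(\lambda)-S_V)/\lambda$. On a fixed subspace of finite codimension, the forms of $S(\pm r)$ and $S_V$ then differ by at most $\varepsilon r\|u\|^2$.

(ii) We have $2KJK^*=pWp$ and $2KK^*=pUp$. Apply (C) to the compact operators $B(\lambda)^{-1}-J$. On a fixed subspace of finite codimension in $\cF$ we obtain
\begin{equation}\label{born}
\big|2\la S(\lambda)u,u\ra-\la Wu,u\ra\big|\le\la\Theta u,u\ra
\end{equation}
with $\Theta=\varepsilon U$.

For the other choice of $\Theta$, put $Y=A(\lambda)+\Pi$ and use the identity $B^{-1}=J-JYJ+JYB^{-1}YJ$. The subspace where $\Pi JK^*u=0$ has finite codimension. On it, with $f=V\iota u$, we get
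\begin{equation}\label{second}
2\la S(\lambda)u,u\ra=\la Wu,u\ra-\la R(\lambda)f,f\ra+\big\la B(\lambda)^{-1}GR(\lambda)f,GR(\lambda)f\big\ra .
\end{equation}
The last two terms are $O(\|f\|^2_{L^2_\delta})$. By \eqref{hyp}, $\|f\|_{L^2_\delta}\le C\|\la x_{12}\ra^{-m_{12}}u\|$. So \eqref{born} also holds with $\Theta=C_0\la x_{12}\ra^{-2m_{12}}$. In both cases min-max gives (ii).

(iii) Use $\pm W+\varepsilon'U\le(1+\varepsilon')U$ in (ii), with $\varepsilon'=\varepsilon/(2-\varepsilon)$. \qed

\subsection{Proof of Theorem \ref{t3}}

(i) Since $\alpha<2m_{12}$, both functions $W\pm C_0\la x_{12}\ra^{-2m_{12}}$ are of type $(\alpha,w_0)$. Apply Theorem \ref{t2}(ii) and Lemma \ref{toep}(iii).

(ii) We use \eqref{second} at $\lambda=0$, with $f=V_{11}u\,\mathbf e_1$. By \eqref{sym} and (C), the modulus of its last term is at most $\varepsilon\|\la x_{12}\ra^{-m_{12}}u\|^2$ on a subspace of finite codimension. The operator $R(0)+\frac12\Op(|x_3-x_3'|)$ commutes with $\mathrm P$ and vanishes on its range. Hence
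$$\la Wu,u\ra-\la R(0)f,f\ra=\la W_2u,u\ra+O\big(\|\mathrm Qf\|^2_{L^2_\delta}\big).$$
For fixed $x_3$, the inequality \eqref{gap} and $\an u=0$ give
$$\zeta\|(1-p)V_{11}u\|^2\le\|\an(V_{11}u)\|^2=\big\|\,|\nabla_{12}V_{11}|\,u\big\|^2 .$$
Thus $\|\mathrm Qf\|_{L^2_\delta}\le C\|\la x_{12}\ra^{-m_{12}-1}u\|$. On a subspace of finite codimension, $2S_V$ therefore lies between the Toeplitz operators with symbols
$$W_2\pm\big(\varepsilon\la x_{12}\ra^{-2m_{12}}+C\la x_{12}\ra^{-2m_{12}-2}\big).$$
These symbols are of type $(\alpha,w_0\pm\varepsilon)$. Apply Theorem \ref{t2}(i) and Lemma \ref{toep}(iii), and let $\varepsilon\to0$.

(iii) Put $n(r)=n_+(2r,p|W|p)$. The operator $p|W|p$ is injective on $\cF$, so $n(r)\to\infty$. By Lemma \ref{toep}(iii), $n(r)=O(r^{-2/m_{12}})$. Since $U\le|W|/c$, Theorem \ref{t2}(ii) shows that $N_{-\varsigma}$ is bounded and that, for every $\varepsilon>0$,
\begin{equation}\label{sand}
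n(\e^{\varepsilon}r)+O(1)\le N_\varsigma(r)\le n(\e^{-\varepsilon}r)+O(1).
\end{equation}
In the two special cases, \eqref{equiv} follows from Lemma \ref{toep}(iii) and from \eqref{expo} respectively.

In general, let $\phi(y)=\ln n(\e^{-y})$. For $y\ge y_0$ this function is non-decreasing and $0\le\phi(y)\le Cy$. For $\varepsilon<1$,
$$\int_{y_0+1}^{y_1}\big(\phi(y+\varepsilon)-\phi(y-\varepsilon)\big)\,dy\le2\varepsilon C(y_1+1).$$
So the set where the integrand exceeds $\eta>0$ has upper density at most $2C\varepsilon/\eta$. By \eqref{sand}, the same bound holds for the set where $|\ln(N_\varsigma/n)(\e^{-y})|>2\eta$. This last set does not depend on $\varepsilon$, so it has density zero. A diagonal argument with $\eta\to0$ produces $Z$.

(iv) Combine \eqref{sand}, \eqref{comp} and Lemma \ref{toep}(iv). \qed

\begin{rem}\label{plateau}
Here is an example in which \eqref{equiv} fails along a sequence. Let $b=2$ and $\rho_j=2^{2^j}$. Let $W=\rho_j^{-m_{12}}$ on $\rho_{j-1}\le|x_{12}|<\rho_j$ for $j\ge1$, and $W=0$ on $\mathbb B_{\rho_0}$. Take $V=W(x_{12})\chi(x_3)$ with $0\le\chi\in C_0^\infty(\R)$ and $\int\chi=1$.

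Put $h=\rho_j^{-m_{12}}$, and let $u$ lie in the span of the $u_\ell$ with $\rho_j^2/4\le\ell\le\rho_j^2/2$. These $u_\ell$ are orthogonal for every radial weight, and their mass outside the $j$th annulus is exponentially small in $\rho_j^2$. Hence $\|(W-h)u\|=O(h^3)\|u\|$. Moreover $R(\lambda)\chi\iota u$ is $\iota u$ times a function of $x_3$. If also $\Pi JK^*u=0$ and $|\lambda|\le h$, then \eqref{second} gives
$$2\la S(\lambda)u,u\ra=\big(h+ch^2+O(h^3)\big)\|u\|^2,$$
where $c=\frac12\iint\chi(x_3)|x_3-x_3'|\chi(x_3')\,dx_3dx_3'>0$. For $2r=h+ch^2/2$, formula \eqref{count} yields $N_+(r)\ge\rho_j^2/4-O(1)$. On the other hand $W\le h+\one_{\mathbb B_{\rho_{j-1}}}$, so Lemma \ref{toep}(i) gives $n_+(2r,pWp)=O(\rho_j)$.
\end{rem}

\subsection{Proof of Theorem \ref{t4}\,(i)}

We replace $R(0)$ by the operator
$$R_+=\mathrm P\Op\Big(\frac{|x_3|+|x_3'|-|x_3-x_3'|}2\Big)+H_0^{-1}\mathrm Q .$$
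The kernel which appears here has the quadratic form $\int_0^\infty\big(|\int_y^\infty g|^2+|\int_{-\infty}^{-y}g|^2\big)dy$. Hence
\begin{equation}\label{pos}
\la R_+f,f\ra>0\qquad\text{for }0\ne f\in L^2_\delta .
\end{equation}
Moreover,
\begin{equation}\label{shift}
R_+f=R(0)f+\tfrac12\iota\iota^*(|x_3|f)\qquad\text{if }\iota^*f=0 .
\end{equation}

Suppose that the resonances of $H_0+eV$, $e\neq0$, do not accumulate at $0$. By Theorem \ref{t2}(i), $S_{eV}$ has finite rank. We mark the objects attached to $eV$ with an index $e$. The conditions $S_{eV}u=0$ and $\Pi_eK_e^*u=0$ define a subspace of finite codimension in $\cF$. For $u$ in it, the vector $\xi=B_e(0)^{-1}K_e^*u$ satisfies $(J_e+A_e(0))\xi=K_e^*u$ and $K_e\xi=0$. So $f=\sqrt2G_e\xi$ satisfies
$$f=eV(\iota u-R(0)f),\qquad\iota^*f=0 .$$
By \eqref{shift}, $f=eV(\iota\tilde u-R_+f)$ with $\tilde u=u+\frac12\iota^*(|x_3|f)$. The map $u\mapsto\tilde u$ is the identity plus a compact operator. Hence the vectors $\tilde u$ also fill a subspace of finite codimension.

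Now suppose that there are two exceptional couplings $e_1\ne e_2$. By the above, on a subspace of finite codimension in $\cF$ there are linear maps $u\mapsto f_j\in L^2_\delta$ such that
\begin{equation}\label{fj}
f_j=e_jV(\iota u-R_+f_j),\qquad\iota^*f_j=0,\qquad j=1,2 .
\end{equation}
Let $A_+=GR_+G$, which is compact and non-negative. Put $\xi_j=e_jJG(\iota u-R_+f_j)$. Then $f_j=G\xi_j$, and
\begin{equation}\label{xij}
e_j^{-1}J\xi_j+A_+\xi_j=G\iota u,\qquad\la G\iota u,\xi_j\ra=0 .
\end{equation}
Pair the equation for $\xi_1$ with $\xi_2$, and the equation for $\xi_2$ with $\xi_1$. This gives
$$e_j^{-1}\la J\xi_1,\xi_2\ra+\la A_+\xi_1,\xi_2\ra=0\qquad\text{for both }j=1,2.$$
Since $e_1\neq e_2$, the vectors $\eta_j=A_+^{1/2}\xi_j$ are orthogonal.

Next subtract the two equations in \eqref{xij} and apply $A_+^{1/2}J$. We obtain
$$e_1^{-1}\eta_1-e_2^{-1}\eta_2=-A_+^{1/2}JA_+^{1/2}(\eta_1-\eta_2).$$
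By orthogonality, the left side has norm at least $\min_j|e_j|^{-1}\|\eta_1-\eta_2\|$. So the compact operator $A_+^{1/2}JA_+^{1/2}$ is bounded below on the range of the linear map $u\mapsto\eta_1-\eta_2$. This range is therefore finite-dimensional, and there is $u\ne0$ with $\eta_1=\eta_2$.

For this $u$, orthogonality gives $\eta_1=0$, that is, $\la R_+f_1,f_1\ra=0$. By \eqref{pos} we have $f_1=0$, and then $V\iota u=0$ by \eqref{fj}. Since $u\neq0$ almost everywhere, $V\mathbf e_1=0$ almost everywhere. This contradicts the hypothesis. \qed

\subsection{Proof of Theorem \ref{t4}\,(ii)}

We construct an axisymmetric potential with $S_V=0$. This is one equation for each angular momentum. We solve all of them together by a fixed point argument in a space of superpositions of Gaussians.

After a dilation we may assume that $b=1/2$. Put $t=|x_{12}|^2/4$ and $\nu=\ell+1$. A direct computation gives
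$$\an^*\an\big(u_\ell\,g(t)\big)=u_\ell\cdot\big(-tg''-(\nu-t)g'\big).$$
So $\e^{-\tau\an^*\an}$ acts on $g$ as the Laguerre semigroup in $L^2(t^{\nu-1}\e^{-t}dt)$. We denote it by $\cP_\theta$, where $\theta=\e^{-\tau}$. The projection $p$ acts as $\cP_0g=\frac1{(\nu-1)!}\int_0^\infty g(t)t^{\nu-1}\e^{-t}dt$. For $s\ge0$ and $0\le\theta\le1$,
\begin{equation}\label{lag}
\cP_\theta\,\e^{-st}=c^{-\nu}\e^{-\theta st/c},\qquad c=1+(1-\theta)s,
\end{equation}
as one checks by differentiating in $\tau$.

Let $\mathsf k_\tau$ be the operator in $x_3\in[-1,1]$ whose kernel is the heat kernel of $\R$. Let $\mathsf k_*=-\frac12\Op(|x_3-x_3'|)$ on the same interval. On functions $u_\ell f(t,x_3)\mathbf e_1$ in the slab $|x_3|\le1$, the operator $R(0)$ acts as
\begin{equation}\label{calR}
\cR f=\cP_0\mathsf k_*f+\int_0^\infty(\cP_\theta-\cP_0)\mathsf k_\tau f\,d\tau .
\end{equation}

Let $\cM$ be the space of functions
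$$f(t,\nu)=\int\e^{-st-\nu y}\,d\gamma(s,y),\qquad t>0,\quad\nu=1,2,\dots,$$
where $\gamma$ is a finite real measure on $[0,\infty)^2$. By the Stone--Weierstrass theorem, $f$ determines $\gamma$. We let $\|f\|$ be the total variation of $\gamma$. Then $\cM$ is a Banach algebra, and $|f|\le\|f\|$. With $\cD=t\partial_t$, define the Banach spaces
$$X=\{f:\ f,\ \cD f\in\cM\},\qquad E=\{f:\ f,\ tf,\ t^2f,\ \cD f,\ t\cD f\in\cM\}\subset X,$$
each normed by the sum of the norms of the listed functions. Let $E_0$ be the closed subspace of $E$ defined by the condition that $\gamma$ is carried by $\{s\ge1,\ y=0\}$. Its elements do not depend on $\nu$, are continuous on $[0,\infty)$, and are $O(\e^{-t})$. Since $(1+t)^{-1}\in\cM$, the function $v_0=\e^{-t}(1+t)^{-2}$ belongs to $E_0$.

Let $\widetilde X$ and $\widetilde E_0$ be the spaces of Borel functions of $(t,\nu,x_3)$, $|x_3|\le1$, for which the supremum over $x_3$ of the norm in $X$, respectively $E_0$, is finite. The next proposition is proved in the Appendix.

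\begin{prop}\label{alg}
\textup{(i)} The bilinear map $(v,f)\mapsto v\,\cR f$ is bounded from $\widetilde E_0\times\widetilde X$ to $\widetilde X$.

\textup{(ii)} There is a bounded bilinear map $\cQ:\widetilde E_0\times\widetilde X\to E_0$ such that, for every $\nu$,
$$\cP_0\cQ(v,f)=\cP_0\int_{-1}^1v\,\cR f\,dx_3 .$$
\end{prop}

Let $v\in\widetilde E_0$ be small, and let $V=v(t,x_3)$ in the slab and $V=0$ outside. Then $\|A(0)\|<1$, so $\Pi=0$ and
$$2S_V=\sum_{j\ge0}\iota^*(-VR(0))^jV\iota .$$
By Proposition \ref{alg}(i), the series $f(v)=\sum_{j\ge0}(-v\cR)^jv$ converges in $\widetilde X$. It satisfies $f(v)=v-v\cR f(v)$. Hence, for every $\ell$,
\begin{equation}\label{diagS}
2S_Vu_\ell=\Big(\cP_0\int_{-1}^1f(v)\,dx_3\Big)u_\ell=\Big(\cP_0\Big[\int_{-1}^1v\,dx_3-\cQ\big(v,f(v)\big)\Big]\Big)u_\ell .
\end{equation}

Fix real functions $\chi_0,\chi_1\in C_0^\infty(-1,1)$, with $\chi_0$ even, $\int\chi_0=1$, and $\chi_1\ne0$ odd. We look for $v=\epsilon v_0\chi_1+w\chi_0$ with $w\in E_0$. The square bracket in \eqref{diagS} vanishes if
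$$w=\cQ\big(v,f(v)\big).$$
The right side is a convergent series of multilinear terms in $v$ of degree at least two. On the ball $\|w\|_E\le\epsilon$, its norm is $O(\epsilon^2)$ and its Lipschitz constant in $w$ is $O(\epsilon)$. So there is a fixed point for small $\epsilon>0$. The resulting potential is non-zero, since its odd part is $\epsilon v_0\chi_1$, and it satisfies $S_V=0$. By Theorems \ref{t1} and \ref{t2}(i), $H$ has no resonance in some punctured neighbourhood of $0$.

In particular $H$ has finitely many negative eigenvalues. So, for all but finitely many $\ell$, it is non-negative in the sector of angular momentum $\ell$. For such $\ell$ we have $-\partial_3^2+q_\ell\ge0$, where $q_\ell(x_3)=\la V(\cdot,x_3)u_\ell,u_\ell\ra$. The function $q_\ell$ has a non-zero odd part. A non-zero continuous compactly supported potential on $\R$ with non-positive integral produces a negative eigenvalue \cite{Si}. Hence $\la Wu_\ell,u_\ell\ra=\int q_\ell>0$ for these $\ell$. \qed

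\section{Resonances of the Dirac operator near $\pm m$}

\subsection{Resonances}

The projection $\mathrm P_d=\diag(\mathrm P,\mathrm P)$ commutes with $D_0$. Put $\mathrm Q_d=I-\mathrm P_d$. By \eqref{gap}, $(D_0-z)^{-1}\mathrm Q_d$ is holomorphic near $z=\pm m$. On the range of $\mathrm P_d$, only the first and third components are non-zero, and $D_0$ acts on them as $\left(\begin{smallmatrix}m&-i\partial_3\\-i\partial_3&-m\end{smallmatrix}\right)$.

Let $\lambda=ik$ and $\omega=2m\lambda/(1+\lambda^2)$. Then $z=\pm m\frac{1-\lambda^2}{1+\lambda^2}$ and $m^2-z^2=\omega^2$. We use $(D_0-z)^{-1}=(D_0+z)(D_0^2-z^2)^{-1}$ and write $y=x_3-x_3'$. On the range of $\mathrm P_d$, the kernel of $\pm(D_0-z)^{-1}$ is
\begin{equation}\label{dker}
\frac{\e^{\omega|y|}}2\begin{pmatrix}-1/\lambda&i\sgn y\\ i\sgn y&\lambda\end{pmatrix}
\quad\text{or}\quad
\frac{\e^{\omega|y|}}2\begin{pmatrix}\lambda&-i\sgn y\\-i\sgn y&-1/\lambda\end{pmatrix},
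\end{equation}
near $m$ and near $-m$ respectively. Put $\iota u=u\,\mathbf e_1$ near $m$, and $\iota u=u\,\mathbf e_3$ near $-m$. Then
$$\pm(D_0-z)^{-1}=-\frac{\iota\iota^*}{2\lambda}+R_d(\lambda),$$
where $R_d(\lambda):L^2_\delta\to L^2_{-\delta}$ is holomorphic near $0$. For real $\lambda$, the number $z$ is real and the kernels \eqref{dker} are Hermitian. So $R_d$ satisfies \eqref{sym}, compactness being proved as before.

We define $G$, $J$, $K$, $A$, $M$ and $S_V$ as for the Pauli operator, with $R_d$ in place of $R$ and $\pm V$ in place of $V$. Then $2KJK^*=pWp$ and $2KK^*=pUp$, with $W$ and $U$ as in Theorem \ref{t5}. Moreover
$$JM(\lambda)=I+(\sgn V)G(D_0-z)^{-1}G .$$
The characteristic values of this family, with their multiplicities, are the resonances of $D$ \cite[Subsection 5.1 and Remark 5.1]{Sa1}. It is invertible when $\operatorname{Im}k>0$ and $z\notin\R$.

\subsection{Proof of Theorem \ref{t5}}

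(i) The proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}(i), (iii), (iv) use only Section 3, the hypothesis \eqref{hyp}, and the properties just listed. They apply without change.

(ii) The family $\Psi(e)=K(J+eA(0))^{-1}K^*$ is holomorphic outside a closed discrete subset of $\C$ which does not contain $0$. For real $e\ne0$ outside that subset, $S_{eV}=e\Psi(e)$.

Suppose that accumulation fails for uncountably many $e$. By (i), there is $N$ such that $\operatorname{rank}\Psi(e)\le N$ for uncountably many $e$. The minors of order $N+1$ of $\Psi(e)$ in an orthonormal basis then vanish identically. Hence $\Psi(0)=KJK^*$ has rank at most $N$, and $\Psi'(0)=-KJA(0)JK^*$ has rank at most $2N$. Choose $u\ne0$ in the kernel of both. Then $f=V\iota u$ satisfies
$$\iota^*f=0,\qquad\la R_d(0)f,f\ra=0 .$$
Since $V$ is block-diagonal, $f$ has only upper components near $m$, and only lower components near $-m$. We identify it with a $\C^2$-valued function. By \eqref{dker} and the identity
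$$\pm(D_0\mp m)^{-1}\mathrm Q_d=(\pm D_0+m)(D_0^2-m^2)^{-1}\mathrm Q_d,$$
the corresponding diagonal block of $R_d(0)$ is $2mR(0)$, with $R$ given by \eqref{split}. By \eqref{shift} and \eqref{pos}, $f=0$. Since $u\ne0$ almost everywhere, this contradicts the hypothesis. \qed

\section{Appendix}

We prove Proposition \ref{alg}. A norm without index is that of $\cM$.

Integrals of families in $\cM$ are taken pointwise in $(t,\nu)$. By the Riesz representation theorem, $f$ lies in $\cM$ with $\|f\|\le C$ if and only if
$$\Big|\sum_jc_jf(t_j,\nu_j)\Big|\le C\sup_{s,y\ge0}\Big|\sum_jc_j\e^{-st_j-\nu_jy}\Big|$$
for all finite sums. So if $\|f_a\|\le\phi(a)$, then $\|\int f_a\,da\|\le\int\phi(a)\,da$. The same holds in $X$ and $E$. It also holds in $E_0$, because the measure of $f$ is carried by $\{s\ge1\}$ exactly when $\e^tf\in\cM$, and then $\|\e^tf\|=\|f\|$.

We shall use that $\|t/(t+r)\|\le2$ for $r>0$. We shall also use that the kernels of $\mathsf k_*$, $\mathsf k_\tau$ and $\tau\partial_\tau\mathsf k_\tau$ are bounded in $L^1(dx_3')$, uniformly in $x_3$ and $\tau$.

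\subsection{The semigroup}

By \eqref{lag}, $\cP_\theta$ pushes $\gamma$ forward by the map $(s,y)\mapsto(\theta s/c,\,y+\ln c)$. Since $s/c\le1/(1-\theta)$,
\begin{equation}\label{a1}
\|\cP_\theta f\|\le\|f\|,\qquad\|\partial_t\cP_\theta f\|\le\frac\theta{1-\theta}\|f\| .
\end{equation}
For $f\in X$ and $0<\theta<1$ we have
\begin{equation}\label{a2}
\cD\cP_\theta f=\theta\,\cP_\theta\cD f+\theta(1-\theta)\,\partial_\theta\cP_\theta f .
\end{equation}
For $f=\e^{-st}$ this follows by differentiating \eqref{lag}, since $\cD\e^{-st}=s\partial_s\e^{-st}$. The general case follows by integration against $\e^{-\nu y}d\gamma$. From \eqref{a1} and \eqref{a2} we get $\|(1+t)^{-1}\partial_\theta\cP_\theta f\|\le C\|f\|_X$ for $\theta\le1/2$. Therefore
\begin{equation}\label{a3}
\|(1+t)^{-1}(\cP_\theta-\cP_0)f\|\le C\theta\|f\|_X,\qquad\theta\le1/2 .
\end{equation}

\subsection{Proof of Proposition \ref{alg}\,(i)}

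Write $\cR=\cR_1+\cR_2$, where $\cR_2$ is the part $\tau>1$ of the integral in \eqref{calR}.

We claim that $\cR_1$ is bounded on $\widetilde X$. The bound for $\|\cR_1f\|$ follows from \eqref{a1}. For $\cD\cR_1f$, use $\cD\cP_0=0$, then \eqref{a2} with $\theta\partial_\theta=-\partial_\tau$, and integrate by parts. This gives
$$
\cD\cR_1f=\int_0^1\Big(\theta\,\mathsf k_\tau\cP_\theta\cD f+\partial_\tau\big[(1-\theta)\mathsf k_\tau\big]\cP_\theta f\Big)d\tau-(1-\e^{-1})\,\mathsf k_1\cP_{1/\e}f .
$$
There is no boundary term at $\tau=0$, because $1-\theta\le\tau$. For the same reason, the kernel of $\partial_\tau[(1-\theta)\mathsf k_\tau]$ is bounded in $L^1$. The claim follows.

For $\cR_2$, the estimates \eqref{a1} and \eqref{a3} give, uniformly in $x_3$,
$$\|(1+t)^{-1}\cR_2f\|+\|\partial_t\cR_2f\|\le C\|f\|_{\widetilde X} .$$
Now $(1+t)v$ and $(1+t)\cD v$ lie in $\cM$, and
$$\cD(v\cR_2f)=(\cD v)\cR_2f+tv\,\partial_t\cR_2f .$$
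So $\|v\cR_2f\|_{\widetilde X}\le C\|v\|_{\widetilde E_0}\|f\|_{\widetilde X}$. The same bound holds for $v\cR_1f$, because $X$ is an algebra. \qed

\subsection{Proof of Proposition \ref{alg}\,(ii)}

We first remove the dependence on $\nu$. Let $\Phi:\cM\to\cM$ push $\gamma$ forward by the map $(s,y)\mapsto((1+s)\e^y-1,\,0)$. Then $\Phi h$ does not depend on $\nu$, $\Phi$ preserves the condition $s\ge1$, and $\cP_0\Phi h=\cP_0h$ by \eqref{lag}.

We show that $\Phi$ is bounded on $E$. Let $\Sigma h(t,\nu)=h(t,\nu+1)$, which is a contraction on $\cM$. The definition of $\cP_0$ and an integration by parts give
$$\cP_0(t\Sigma h)=\nu\,\Sigma\cP_0h,\qquad\cP_0(\cD h)=\cP_0(th)-\nu\,\cP_0h .$$
A function of $t$ alone in $L^2(\e^{-t}dt)$ is determined by its images under $\cP_0$ for all $\nu$, since polynomials are dense in that space. Comparing these images, we find
$$t\,\Phi h=\Phi\Sigma(th),\qquad\cD\Phi h=\Phi\big(\cD h+\Sigma(th)-th\big).$$
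The first identity holds when $h,th\in\cM$, and the second when also $\cD h\in\cM$. Applying the first identity once more to each right side controls $t^2\Phi h$ and $t\cD\Phi h$. So $\Phi$ is bounded on $E$.

By the Leibniz rule,
\begin{equation}\label{a4}
\|vg\|_E\le C\|v\|_E\|g\|_X,\qquad\|vg\|_E\le C\|v\|_E\big(\|g\|+\|\partial_tg\|\big).
\end{equation}
The first estimate puts $v\cR_1f$ in $E$. We have no such bound for $v\cR_2f$, so we replace it by a function with the same image under $\cP_0$.

By \eqref{lag}, $\cP_0(\e^{-s't}\cP_\vartheta\e^{-st})=d^{-\nu}$ with $d=1+s+s'+(1-\vartheta)ss'$. One checks that
$$\partial_\vartheta d^{-\nu}=-\frac{s'}{1+(1-\vartheta)s'}\;s\partial_sd^{-\nu}.$$
For $v\in E_0$, let $v_\vartheta$ be obtained by multiplying the measure of $v$ by $s/(1+(1-\vartheta)s)$. Integrating the last identity, we obtain for $h\in X$ and $\theta\le1/2$
\begin{equation}\label{a5}
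\cP_0\big(v\,(\cP_\theta-\cP_0)h\big)=-\int_0^\theta\cP_0\big(v_\vartheta\,\cP_\vartheta\cD h\big)\,d\vartheta .
\end{equation}

It remains to estimate $v_\vartheta$. With $v^r(t)=v(t+r)$ we have
$$v_\vartheta=\frac1{1-\vartheta}\Big(v-\int_0^\infty\e^{-r}\,v^{(1-\vartheta)r}\,dr\Big).$$
Translation by $r>0$ is a contraction on $\cM$. With $q=t/(t+r)$,
$$tv^r=q(tv)^r,\quad t^2v^r=q^2(t^2v)^r,\quad\cD v^r=q(\cD v)^r,\quad t\cD v^r=q^2(t\cD v)^r .$$
So translation has norm at most $4$ on $E$, and $\|v_\vartheta\|_E\le C\|v\|_E$ for $\vartheta\le1/2$. By \eqref{a1} and the second estimate in \eqref{a4},
$$\|v_\vartheta\,\cP_\vartheta\cD h\|_E\le C\|v\|_E\|h\|_X,\qquad\vartheta\le1/2 .$$

Consequently
$$
\cQ(v,f)=\Phi\int_{-1}^1\Big(v\,\cR_1f-\int_1^\infty\!\!\int_0^{\e^{-\tau}}v_\vartheta\,\cP_\vartheta\cD\mathsf k_\tau f\;d\vartheta\,d\tau\Big)dx_3
$$
is bounded and bilinear with values in $E$. Each term contains a factor $v$ or $v_\vartheta$, so its measure is carried by $\{s\ge1\}$. Hence $\cQ(v,f)\in E_0$. The required identity follows from \eqref{a5} and $\cP_0\Phi=\cP_0$. \qed

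\end{document}
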